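# Lorentz Covariant Supergravity in Every Dimension $D\ge12$ and Its Super $p$-Branes

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct null-vector supergravity in every dimension $D\ge12$: an $N=1$ theory in signature $(10+k,1+k)$, and $N=1$ and chiral $N=2$ theories in signature $(9+k,1+k)$, for all $k\ge1$. The Lorentz generators are the ordinary ones, and every superspace Bianchi identity holds to all orders in fermions. This removes a known obstruction in $11+2$ dimensions. We determine the local dynamics completely and couple $\kappa$-symmetric branes without external constraints. For $N=1$ in even dimensions we also obtain, using a theorem on Courant algebroids, a locally supersymmetric action whose bosonic part is the usual $D$-dimensional one. Its null covectors are dynamical, and its fields can propagate along the extra coordinates. We prove that this mechanism is unavailable with thirty-two supercharges.

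## 1. Introduction

Nahm's bound $D\le11$ [1] assumes a single time direction. F-theory, S-theory and the $(2,1)$ string [2] prompted a search beyond it, based on algebras with mutually orthogonal null vectors $n^I$:

$$\{Q_\alpha,Q_\beta\}=(\Gamma^a)_{\alpha\beta}P_a ,\qquad \Gamma^a\equiv\gamma^{b_1\cdots b_k a}\,n^1_{b_1}\cdots n^k_{b_k}. \tag{1.1}$$

Yang-Mills theories with this symmetry exist in all even dimensions $D\geq12$ [3,4].

For $k=1$, Nishino [5] built $N=1$ and $N=2$ supergravities in $10+2$ dimensions and an $N=1$ supergravity in $11+2$ dimensions, and coupled them to branes. We adopt his device of writing null vectors as gradients of superinvariant scalars. His work left four problems:

* Covariance holds only up to modified Lorentz generators, which require a second null vector and violate some Jacobi identities.
* A Bianchi identity at dimension one is unsatisfied in 13D. Fermionic terms are also omitted from bosonic equations of the $N=2$ and 13D theories.
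* There is no theory for $D\ge14$.
* There is no Lagrangian.

We know of no later solution of these problems. Castellani's $SO(10,2)$ invariant action [6] is of sixth order in curvatures and gauges a different algebra. The pseudo-supersymmetric actions in arbitrary dimensions [7] are invariant only to quadratic order in fermions.

We solve the first three problems for all three theories, and the fourth for $N=1$ in every even dimension. For the last step we use a theorem of Kupka, Strickland-Constable and Valach [8], which grew out of [9]. Degenerate generalised metrics were studied in [10], with supersymmetric applications in ten dimensions. Our contribution there is to identify a case of [8] with $D$-dimensional null-vector supergravity, and to show that it propagates in the extra directions. The bosonic prototype of our superspace is the geometry of parallel null vectors [11].

Section 2 states and solves the superspace constraints. Section 3 treats odd $D$ and explains the obstruction met in [5]. Branes are coupled in section 4, and the Lagrangian is given in section 5. Two appendices contain the spinor algebra. All results are classical and local.

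## 2. Superspace Supergravity in $D\ge12$

### 2.1 Notations

We start from one of three ordinary supergravities, called the *seed*. It has dimension $D_0$ and a real spinor space $S_0$ of dimension $s$.

| seed | $D_0$ | $s$ | new signature | $k=1$ | $k=2$ |
|---|---|---|---|---|---|
| $N=1$ | 10 | 16 | $(9+k,1+k)$ | $10+2$ | $11+3$ |
| IIB | 10 | 32 | $(9+k,1+k)$ | $10+2$ | $11+3$ |
| 11D | 11 | 32 | $(10+k,1+k)$ | $11+2$ | $12+3$ |

Seed vector indices are $i,j,l$. The seed gamma matrices are symmetric maps $\sigma^i:S_0\to S_0^*$ and $\tilde\sigma^i:S_0^*\to S_0$, with $\tilde\sigma^i\sigma^j+\tilde\sigma^j\sigma^i=2\eta^{ij}$.

Indices $a,b,\dots$ take $D=D_0+2k$ values, and $I,J=1,\dots,k$. The $D$-dimensional spinor space $S$ has real dimension $2^ks$. We omit wedge symbols, let $d$ act from the left, and absorb factors of $i$ in bilinears. Spinorial one-forms commute.

An *adapted frame* is a basis $(e_i,n^I,m_I)$ whose only non-zero products are $e_i\cdot e_j=\eta_{ij}$ and $n^I\cdot m_J=\delta^I_J$. In it the vielbein one-forms $(E^a,\psi^\alpha)$ decompose as

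$$E=E^ie_i+U^Im_I+V_In^I,\qquad \psi=\psi_0+{\not n}^I\chi_I+\psi'' . \tag{2.1.1}$$

Here $\psi_0\in S_0$, $\chi_I\in S_0^*$, and $\psi''$ collects the terms with two or more factors ${\not n}^I$. Appendix A shows that $(\Gamma^a)_{\alpha\beta}$ is symmetric and that

$$e_i\cdot\bar\psi\Gamma\psi=\psi_0\sigma_i\psi_0,\qquad n^I\cdot\bar\psi\Gamma\psi=0,\qquad m_I\cdot\bar\psi\Gamma\psi=2\chi_I\psi_0 . \tag{2.1.2}$$

The $m_I$ are only a choice of Lorentz gauge. They are not fields of the theory.

### 2.2 Superspace Constraints

Our superspace has dimension $(D\,|\,2^ks)$. Its connection $\Omega^{ab}$ acts through the ordinary vector and spinor generators. It carries $k$ scalar superfields $\varphi^I$ with independent gradients $n^I_a\equiv\nabla_a\varphi^I$. The basic constraints are

$$\nabla_\alpha\varphi^I=0,\qquad n^I\cdot n^J=0,\qquad Dn^I_a=0, \tag{2.2.1}$$

$$T^a\equiv DE^a=\tfrac12\,\bar\psi\Gamma^a\psi . \tag{2.2.2}$$

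Thus $T_{\alpha\beta}{}^a$ is exactly the structure constant of (1.1), and $T_{\alpha b}{}^c=T_{ab}{}^c=0$.

We write $X\approx0$ when the form $X$ vanishes modulo the $d\varphi^I$. This is the covariant equation $d\varphi^1\cdots d\varphi^k\,X=0$.

Two adapted frames differ by a seed Lorentz transformation and a null rotation. Null rotations fix $\psi_0$ and shift $E^i$ by multiples of $U^I=d\varphi^I$. Hence a seed-covariant equation in $E^i$ and $\psi_0$, imposed modulo $d\varphi^I$, is covariant in $D$ dimensions.

Each theory has a $q$-form field strength $G$, namely the four-form $F$ for odd $D$ and the three-form $H$ for even $D$. We impose

$$dG=0,\qquad G\approx G_0+\tfrac1{q!}E^{a_1}\cdots E^{a_q}G_{a_1\cdots a_q},\qquad n^{Ia}G_{ab\cdots}=0, \tag{2.2.3}$$

$$F_0=\tfrac14E^iE^j\,\psi_0\sigma_{ij}\psi_0,\qquad H_0=\tfrac12E^i\,\psi_0\sigma_i\tau\psi_0 .$$

Here $\sigma_{ij}$ is the symmetric two-index gamma matrix of 11D. The matrix $\tau$ is $1$ for $N=1$ and the Pauli matrix $\tau_3$ for $N=2$.

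Finally, let $\Theta\equiv(D\psi)_0$ be the $S_0$ part of the spinorial torsion. We require

$$\Theta_{\alpha\beta}{}^\gamma=0\quad(D\text{ odd}),\qquad \Theta_{\alpha\beta}{}^\beta\propto\nabla_\alpha\Phi,\quad n^I\cdot\nabla\Phi=0\quad(D\text{ even}). \tag{2.2.4}$$

The trace runs over $S_0$ and is frame independent by (2.3.4) below. The proportionality constant only normalises the dilaton $\Phi$.

For $k=0$ these are known constraints, and we use two published facts about them.

* For $D_0=11$, their Bianchi identities are equivalent to the full field equations of 11D supergravity [12].
* For $D_0=10$, eqs. (2.2.2) and (2.2.3) express $\Theta_{\alpha\beta}{}^\gamma$ through a dilatino, which is proportional to its trace. Requiring the dilatino to be $\nabla_\alpha\Phi$ gives the full $N=1$ or IIB field equations [13].

Our first result is the following.

**Theorem 1.** *Let $k\ge1$, and take any of the three seeds.*

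*(i) Every solution of (2.2.1)–(2.2.4) projects locally onto a $k$-parameter family of on-shell seed superspaces, with parameters $u^I=\varphi^I$.*

*(ii) Every smooth family of this kind arises from a solution. The $d\varphi^I$ components of $E^i$, of $\psi_0$ and of the potential for $G$ may be prescribed freely.*

The freedom in (ii) plays the role of the extra symmetries of [5].

### 2.3 Bianchi Identities and Dimensional Reduction

We prove (i). Since $\Omega$ preserves the $n^I$, in an adapted frame it consists of a seed connection $\omega^{ij}$ and null rotations $\lambda^i_I$ and $\nu_{IJ}=-\nu_{JI}$. By (2.1.2), eq. (2.2.2) becomes $dU^I=0$, which is automatic, together with

$$dE^i+\omega^i{}_jE^j-\lambda_I^i\,d\varphi^I=\tfrac12\psi_0\sigma^i\psi_0, \tag{2.3.1}$$

$$dV_I+\lambda_{Ii}E^i+\nu_{IJ}\,d\varphi^J=\chi_I\psi_0 . \tag{2.3.2}$$

Null rotations do not contribute to $\Theta$, so $\Theta=d\psi_0+\frac14\omega^{ij}\tilde\sigma_i\sigma_j\psi_0$. With $R=d\omega+\omega\omega$, the derivative of (2.3.1) is $R^i{}_jE^j\approx\Theta\sigma^i\psi_0$.

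Let $\mathcal K$ be the distribution annihilated by $E^i$, $\psi_0$ and $d\varphi^I$. Take $X\in\mathcal K$, made Grassmann even by an odd constant if necessary. Contraction gives

$$(\iota_XR^i{}_j)\,E^j\approx(\iota_X\Theta)\,\sigma^i\psi_0 . \tag{2.3.3}$$

Expand $\iota_X\Theta\approx M\psi_0+E^jN_j+\vartheta^rP_r$, where $\vartheta^r$ runs over $V_I,\chi_I,\psi''$. There are three types of terms on the right of (2.3.3).

1. The $\vartheta\psi_0$ terms have no counterpart on the left, so $P_r=0$.
2. The $E\psi_0$ terms say that $\sigma_iN_j$ is antisymmetric in $i,j$. Setting $i=j$ gives $N_j=0$, since $\sigma_j$ is invertible.
3. The $\psi_0\psi_0$ terms give $M^T\sigma^i+\sigma^iM=0$. By (B.1), $M=0$, except in the IIB case, where $M=c\,i\tau_2$ remains.

In the IIB case, (2.2.3) gives $\iota_XH\approx0$, and hence $L_XH\approx0$. The $E\psi_0\psi_0$ part of this equation is proportional to $c\,E^i\psi_0\sigma_i\tau_1\psi_0$, so $c=0$.

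Eq. (2.3.3) now reads $(\iota_XR_{ij})E^j\approx0$. Thus $\iota_XR_{ij}\approx E^lr_{lij}$, with $r$ symmetric in $l,j$ and antisymmetric in $i,j$. Such a tensor vanishes. Therefore

$$\iota_X\Theta\approx0,\qquad \iota_XR^{ij}\approx0 . \tag{2.3.4}$$

By (2.3.1) and (2.3.4), the forms $E^i,\psi_0,d\varphi^I$ generate a differential ideal, so $\mathcal K$ is integrable. Let $(z,u)$ be coordinates on the local quotient. Since $\omega$ is flat along $\mathcal K$, a seed Lorentz transformation sets $\iota_X\omega=0$. Then

$$L_XE^i\approx0,\quad L_X\psi_0\approx0,\quad L_X\omega\approx0,\quad L_XG\approx0,\quad L_X\Phi=0 .$$

These fields also have no components along $\mathcal K$, so at each fixed $u$ they descend to the superspace with coordinates $z$. There they obey (2.2.2)–(2.2.4) with $k=0$. This proves (i).

### 2.4 Construction of the Superspace

We prove (ii). Take a family of seed superspaces. Extend $E^i,\psi_0,\omega$ to forms in $(z,u)$ with arbitrary $du$ components, and set $\varphi^I=u^I$. The seed torsion constraint holds modulo $du^I$, so there are one-forms $\lambda^i_I$ for which (2.3.1) holds exactly.

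To solve (2.3.2), we adjoin even coordinates $v_I$ and odd coordinates $\pi_I\in S_0^*$ and $\theta''$. We put

$$U^I=du^I,\qquad V_I=dv_I+\pi_I\psi_0+A_I,\qquad \psi''=d\theta'', \tag{2.4.1}$$

where $A_I$ is any one-form in $(z,u)$. Then

$$dV_I+\lambda_{Ii}E^i=d\pi_I\,\psi_0+W_I,\qquad W_I\equiv\pi_I\,d\psi_0+dA_I+\lambda_{Ii}E^i .$$

The two-form $W_I$ has components only along $E^i$, $du^J$ and $\psi_0$. Split it as $W_I=\beta_I\psi_0+Y_I$, where $Y_I$ contains no $\psi_0$, and define

$$\chi_I\equiv d\pi_I+\beta_I . \tag{2.4.2}$$

The forms $(E^i,\psi_0,U^I,V_I,\chi_I,\psi'')$ are a coframe, because they are triangular in $dv,d\pi,d\theta''$. With $\nu_{IJ}=0$ their torsion is

$$T_a=\tfrac12\bar\psi\Gamma_a\psi+n^I_aY_I,\qquad n_a^IY_I\equiv\tfrac12E^bE^cY_{bc,a}.$$

The unwanted term has only vector indices. It is cancelled by the shift

$$\Omega_{ab}\to\Omega_{ab}+\tfrac12E^c\,(Y_{bc,a}+Y_{ca,b}-Y_{ab,c}). \tag{2.4.3}$$

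The tensor $Y_{bc,a}$ vanishes when any index is contracted with $n^J$. For the index $a$ this follows from $n^I\cdot n^J=0$. For $b$ and $c$ it follows because $Y_I$ contains no $V_J$. Hence (2.4.3) preserves $Dn^I=0$, and both (2.2.1) and (2.2.2) hold.

The shift changes $\omega^{ij}$ only by $du$ terms, so (2.2.4) is inherited from the family. Finally, choose seed potentials $C(z,u)$ smoothly in $u$, give them arbitrary $du$ components, and set $G=dC$. This satisfies (2.2.3) and proves (ii). The Ramond-Ramond potentials of the IIB seed are extended in the same way.

We have exhibited a vielbein, a connection and potentials, so *all* Bianchi identities hold, at every dimension. Local supersymmetry is a superdiffeomorphism combined with a Lorentz transformation, and therefore it closes. On the vielbein it acts as

$$\delta E^a=\bar\epsilon\,\Gamma^a\psi,\qquad \delta\psi=D\epsilon+\iota_\epsilon D\psi . \tag{2.4.4}$$

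## 3. $N=1$ Supergravity in $D=11+2$ and Higher Odd Dimensions

### 3.1 Field Equations

By Theorem 1, the field equations are those of 11D supergravity at each value of $\varphi^I$, including all fermionic terms. We display the gravitational one in $D$-dimensional form.

The identity $R^a{}_bE^b=D\bar\psi\,\Gamma^a\psi$ gives $R_{[abc]d}=0$, and hence $R_{abcd}=R_{cdab}$. Together with $Dn^I=0$, this shows that $n^I$ annihilates $R_{abcd}$ on every index. The $D$-dimensional Ricci tensor therefore agrees with that of the seed on $n^\perp$, the space orthogonal to all $n^I$. Thus

$$X^aZ^b\left(R_{ab}-\tfrac1{12}F_{acde}F_b{}^{cde}+\tfrac1{144}\eta_{ab}F_{cdef}F^{cdef}\right)=0,\qquad X,Z\in n^\perp . \tag{3.1.1}$$

### 3.2 The Bianchi Identity at Dimension One

Section 6.3 of [5] finds an uncancelled term proportional to $F_{+ijl}$, where $+$ denotes the frame vector $X$ dual to $d\varphi$. We show that it cannot be cancelled within that ansatz.

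The modified generators of [5] leave only an $so(10,1)$ connection acting on $E^i$. The lower-dimensional components of $T^i$ and $F$ carry no extra vector indices. With the conventional choice $T_{jl}{}^i=0$, the constraints there take the exact form

$$dE^i+\omega^i{}_jE^j=\tfrac12\psi_0\sigma^i\psi_0+d\varphi\,K^i{}_jE^j,\qquad F=F_0+(\text{terms in }E^i,d\varphi\text{ only}). \tag{3.2.1}$$

**Proposition.** *Eq. (3.2.1) and $dF=0$ imply $F_{+ijl}=0$. They also make $F$ and $\eta_{ij}E^iE^j$ invariant under the flow of $X$.*

To see this, let $M\psi_0$ be the $\psi_0$ part of $\iota_X\Theta$. Differentiate the first equation and contract with $X$. The $\psi_0\psi_0$ terms give

$$M^T\sigma^i+\sigma^iM=K^i{}_j\sigma^j .$$

Tracing with $\tilde\sigma^l$ and symmetrising in $i,l$, we find that the symmetric part of $K$ is $2c\,\eta$, with $c=\mathrm{tr}M/32$. The antisymmetric part can be absorbed in $\omega$. Then (B.1), applied to $M-c$, gives $M=c$.

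The $EE\psi_0\psi_0$ terms of $L_XF=d\,\iota_XF$ now read

$$6c\,\sigma_{jl}=\sigma^iF_{+ijl}. \tag{3.2.2}$$

The matrices $\sigma_{jl}$ and $\sigma^i$ are linearly independent. Hence $c=0$ and $F_{+ijl}=0$, so that $K=0$ and $\iota_XF=0$. This proves the Proposition.

The ansatz of [5] thus forbids any dependence of the 11D metric and four-form on $\varphi$. Theorem 1 allows arbitrary dependence, because it keeps two things that (3.2.1) omits. One is the null-rotation connection $\lambda^i$, including its spinorial components. The other is the set of components $F_{+\alpha\beta\gamma}$, $F_{+\alpha\beta i}$ and $F_{+\alpha ij}$. This fits the observation of [14] that linearised 11D supergravity is carried by the purely spinorial part of the three-form.

## 4. Super $p$-Branes on These Backgrounds

Take a seed brane whose action is $\kappa$-symmetric on every on-shell seed background. This holds for the Green-Schwarz strings [15], the supermembrane [16], and the D-branes and M5-brane [17].

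Let $\Pi_r^a=\partial_rZ^ME_M{}^a$. Let $\mathcal L$ be the seed Lagrangian evaluated with $g_{rs}=\eta_{ab}\Pi^a_r\Pi_s^b$ and with the $D$-dimensional potentials. Our action is

$$S=\int d^{p+1}\xi\,\left(\mathcal L+\Lambda_I^r\,\Pi_r^a\,n^I_a\right). \tag{4.1}$$

Similar multipliers appear in the flat superparticle action of [4].

**Theorem 2.** *On every solution of (2.2.1)–(2.2.4), the action (4.1) is invariant off shell under the seed $\kappa$-symmetry. It is also invariant under arbitrary local shifts along $\mathcal K$, which include the $\eta$-symmetry $\delta Z^ME_M{}^\alpha=({\not n}^I\eta_I)^\alpha$.*

For the proof, note that $\Pi_r\cdot n^I=\partial_ru^I$. By Theorem 1, the induced metric and the potentials differ from those of the family only by terms containing $\partial_ru^I$, up to gauge transformations. Hence

$$\mathcal L=\mathcal L_{\rm seed}(z;u)+\partial_ru^I\,\mathcal Y_I^r$$

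for some local functions $\mathcal Y^r_I$. Other worldvolume fields are left implicit. In terms of $\Lambda'=\Lambda+\mathcal Y$,

$$S=\int d^{p+1}\xi\,\left(\mathcal L_{\rm seed}(z;u)+\Lambda'^r_I\,\partial_ru^I\right). \tag{4.2}$$

The coordinates along $\mathcal K$ are absent from (4.2), so shifting them at fixed $\Lambda'$ is a symmetry.

Next apply the seed $\kappa$-transformation with $\delta u=0$. For constant $u$ the variation of $\mathcal L_{\rm seed}$ is a total derivative. For general $u$ it is therefore a total derivative plus a term $\partial_ru^I\mathcal Z^r_I$. The choice $\delta\Lambda'^r_I=-\mathcal Z^r_I$ cancels this term and completes the proof.

The two fermionic symmetries reduce the odd coordinates as $2^ks\to s\to s/2$. The condition $\Pi_r\cdot n^I=0$, imposed from outside for the higher branes in [5], is here a field equation. It confines the worldvolume to $n^\perp$, which has only one timelike direction. The three-brane of the $N=2$ theory is therefore the D3-brane, of signature $(3,1)$ rather than $(2,2)$.

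The chiral string of [5] is recovered as well. For an $N=1$ family independent of $u$, we may take $\lambda^i_I=0$ before the shift (2.4.3), and $H=H_{\rm seed}+d\varphi^I\,dV_I$. Then $H-\frac12E^a\bar\psi\Gamma_a\psi$ has only vector components. Consider the Lagrangian

$$e\left(\Pi_+\cdot\Pi_-+B_{+-}+\Lambda_{+I}\,\Pi_-\cdot n^I\right).$$

A spinorial shift $\kappa$ changes it by $2e\,\Pi_-^a\,\bar\kappa\Gamma_a\psi_+$, up to a total derivative. For $\kappa={\not\Pi}_-\kappa'$ this is a sum of terms proportional to $\Pi_-^2$ and to $\Pi_-\cdot n^I$. They are cancelled by a zweibein variation $\delta e_+\propto e_-$ and by $\delta\Lambda_{+I}$. So on these backgrounds one chirality of $\varphi^I$ may be left free.

## 5. Lagrangian for $N=1$ Supergravity in $D=10+2k$

### 5.1 Notations and Action

We now use components and no longer require the null covectors to be gradients. Let $g,B,\Phi$ be fields on a manifold $\mathcal M$ of signature $(9+k,1+k)$, and let $H=dB$. We assume $k$ independent commuting vector fields $n^I$ that leave all fields invariant and obey

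$$n^{I\mu}\,(g_{\mu\nu}+B_{\mu\nu})=0 . \tag{5.1.1}$$

It follows that $n^I\cdot n^J=0$, and that $U^I\equiv n^I_\mu dx^\mu$ satisfies $dU^I=\iota_{n^I}H$. Locally $n^I=\partial/\partial v_I$. The fields depend freely on the quotient $\mathcal N$, which has dimension $10+k$.

The bundle $T\mathcal N\oplus T^*\mathcal N$ has the pairing and bracket

$$\langle X+\xi,Z+\zeta\rangle=\xi(Z)+\zeta(X),\qquad [X+\xi,Z+\zeta]=[X,Z]+L_X\zeta-\iota_Zd\xi .$$

For a vector $X$ on $\mathcal M$, put $X^\pm=X+\iota_XB\pm\iota_Xg$. Then $\langle X^\pm,Z^\pm\rangle=\pm2g(X,Z)$ and $\langle X^+,Z^-\rangle=0$.

Eq. (5.1.1) says that $(n^I)^+=n^I$. So neither $X^+$ with $X\in n^\perp$ nor any $Z^-$ contains $dv_I$. Dropping their $\partial/\partial v_I$ parts gives an orthogonal splitting

$$T\mathcal N\oplus T^*\mathcal N=C_+\oplus C_-,\qquad C_+\cong n^\perp/\mathrm{span}(n^I),\qquad C_-\cong T\mathcal M . \tag{5.1.2}$$

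The ranks add up correctly, since $10+D=2(10+k)$. The bundle $C_+$ has signature $(9,1)$.

The fermions are a gravitino $\psi_{\bar a}$ and a dilatino $\rho$. They are Majorana-Weyl spinors of $C_+$ with opposite chiralities, taken to be half-densities. In $D$-dimensional terms, $\bar a$ is a full vector index, and the spinors are defined modulo ${\not n}^I\eta_I$.

Choose orthonormal frames $t_A=(t_i,t_{\bar a})$ of $C_+$ and $C_-$. Let $L_A$ be the Lie derivative along the vector part of $t_A$, and set

$$h^2=\sqrt{|g|}\,e^{-2\Phi},\qquad c_{ABC}=\langle[t_A,t_B],t_C\rangle,\qquad f_A=h^{-2}L_Ah^2 .$$

Following [8], we define

$$\begin{aligned}
\mathcal R&=-2f^if_i-4L^if_i+\tfrac13c_{ijl}c^{ijl}+c_{ij\bar a}c^{ij\bar a},\\
{\not D}\rho&=\left(\gamma^iL_i-\tfrac1{12}c_{ijl}\gamma^{ijl}\right)\rho,\\
{\not D}\psi^{\bar a}&=\left(\gamma^iL_i-\tfrac1{12}c_{ijl}\gamma^{ijl}\right)\psi^{\bar a}-c_i{}^{\bar a}{}_{\bar b}\,\gamma^i\psi^{\bar b},\\
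D_{\bar a}\rho&=\left(L_{\bar a}-\tfrac14c_{\bar aij}\gamma^{ij}-\tfrac12f_{\bar a}\right)\rho,\\
D_{\bar a}\psi^{\bar a}&=\left(L_{\bar a}-\tfrac14c_{\bar aij}\gamma^{ij}+\tfrac12f_{\bar a}\right)\psi^{\bar a}.
\end{aligned} \tag{5.1.3}$$

The operators act on the supersymmetry parameter $\epsilon$ as they do on $\rho$.

**Theorem 3.** *For every $k\geq1$ the action*

$$\begin{aligned}
S=\int_{\mathcal N}\Big[&\sqrt{|g|}\,e^{-2\Phi}\left(R+4(\partial\Phi)^2-\tfrac1{12}H^2\right)+\bar\psi_{\bar a}{\not D}\psi^{\bar a}+\bar\rho{\not D}\rho+2\bar\rho D_{\bar a}\psi^{\bar a}\\
&-\tfrac1{768}h^{-2}(\bar\psi_{\bar a}\gamma_{ijl}\psi^{\bar a})\left(\bar\rho\gamma^{ijl}\rho+2\bar\psi_{\bar b}\gamma^{ijl}\psi^{\bar b}\right)\Big]
\end{aligned} \tag{5.1.4}$$

*is locally supersymmetric to all orders in fermions. Here $R$ is the ordinary scalar curvature of the $D$-dimensional metric.*

Let $\mathcal G$ be the operator equal to $\pm1$ on $C_\pm$. The transformations are

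$$\begin{aligned}
\delta\mathcal G_{i\bar a}&=\tfrac12h^{-2}\,\bar\epsilon\gamma_i\psi_{\bar a},\qquad \delta h=\tfrac18h^{-1}\bar\rho\epsilon,\\
\delta\rho&={\not D}\epsilon+\tfrac1{192}h^{-2}(\bar\psi_{\bar a}\gamma_{ijl}\psi^{\bar a})\gamma^{ijl}\epsilon,\\
\delta\psi_{\bar a}&=D_{\bar a}\epsilon+\tfrac18h^{-2}\left[(\bar\psi_{\bar a}\rho)\epsilon+(\bar\psi_{\bar a}\gamma_i\epsilon)\gamma^i\rho\right].
\end{aligned} \tag{5.1.5}$$

### 5.2 Derivation and Field Equations

We use the following theorem from section 3.1.1 of [8]. Take any Courant algebroid, over a base of any dimension, with an orthogonal splitting $C_+\oplus C_-$. Suppose that $C_+$ is spin with signature $(9,1)$, and that $C_-$ does not have rank one. Then (5.1.4), with its bosonic term replaced by $h^2\mathcal R$, is invariant under (5.1.5).

The splitting (5.1.2) meets these hypotheses. Two points remain to be shown.

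**(a) The bosonic terms agree.** Apply the formula for $\mathcal R$ to $T\mathcal M\oplus T^*\mathcal M$, split into all $X^+$ and all $Z^-$. In any dimension and signature the result is

$$R+4\nabla^2\Phi-4(\partial\Phi)^2-\tfrac1{12}H^2$$

by section 4 of [18]. This gives the first term of (5.1.4) after partial integration.

Now evaluate the same formula in a $v$-independent frame $(t_i,n^I,\hat m_I;t_{\bar a})$, where the $\hat m_I$ are null and dual to the $n^I$. On $v$-independent objects $[n^I,\cdot\,]=L_{n^I}=0$. Hence $c_{ABC}$, $f_A$ and $L_A$ vanish whenever an index points along $n^I$. Every contraction pairs an $\hat m$ index with an $n$ index, so all terms with either index drop out. The remaining brackets and pairings are those of $T\mathcal N\oplus T^*\mathcal N$, and we obtain (5.1.3). This is an abelian instance of the reductions studied in [18].

**(b) The variation of $\mathcal G$ comes from one of $g$ and $B$.** Let $b=\delta(g+B)$. It preserves (5.1.1) exactly when $b(n^I,\cdot)=0$. The induced motion of $C_+$ is

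$$\langle\delta X^+,Z^-\rangle=b(X,Z),\qquad X\in n^\perp .$$

This is an arbitrary element of $C_+^*\otimes C_-^*$, so every $\delta\mathcal G_{i\bar a}$ is realised. Theorem 3 follows.

The kernel of the map in (b) is an extra gauge symmetry, $\delta(g+B)_{\mu\nu}=n^I_\mu\alpha_{I\nu}$ at fixed $h$.

At fixed $h$, the bosonic action varies by $-\int h^2\,b_{\mu\nu}\mathcal E^{\mu\nu}$, where

$$\mathcal E_{\mu\nu}=R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi-\tfrac14H_{\mu\rho\lambda}H_\nu{}^{\rho\lambda}-\tfrac12e^{2\Phi}\nabla^\rho(e^{-2\Phi}H_{\rho\mu\nu}).$$

With the fermions set to zero, the field equations are therefore

$$n^1_{[\mu_1}\cdots n^k_{\mu_k}\,\mathcal E_{\mu]\nu}=0,\qquad \mathcal R=0 . \tag{5.2.1}$$

For $k=1$, the first equation has the structure of eq. (2.3.23) of [5], and here it follows from an action.

The gradient case of [5] corresponds to the sector $U^I=d\varphi^I$, $n^I\cdot\psi=0$. This sector is preserved by (5.1.5). Indeed, $(n^I)^-$ then descends to the closed form $\zeta=-2d\varphi^I$, which has no vector part and obeys $[\zeta,\cdot\,]=0$. Thus $\zeta^{\bar a}D_{\bar a}\epsilon=0$, and the other terms in $\zeta^{\bar a}\delta\psi_{\bar a}$ and $\zeta^{\bar a}\delta\mathcal G_{i\bar a}$ are proportional to $\zeta^{\bar a}\psi_{\bar a}$.

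### 5.3 Propagation along the Extra Coordinates

Outside that sector, the theory is more than a family of ten-dimensional ones. Take constant two-forms $\mathcal F^I$, and set $\Phi=0$ and

$$g+B=\eta_{ij}\,dx^i\otimes dx^j+2\,U^I\otimes dv_I,\qquad U^I=du^I+a^I,\qquad a^I=\tfrac12\mathcal F^I_{ij}x^idx^j . \tag{5.3.1}$$

This is a multi-time version of a chiral null model [19], and it obeys (5.1.1). Here $H=\mathcal F^Idv_I$ is co-closed, and

$$R_{\mu\nu}=\tfrac14H_{\mu\rho\lambda}H_\nu{}^{\rho\lambda}=\tfrac14\mathcal F^I_{ij}\mathcal F^{Jij}\,\partial_\mu v_I\,\partial_\nu v_J .$$

The $dv_I$ are null and mutually orthogonal, so $R=H^2=0$. Hence (5.2.1) holds.

A frame of $C_+$ is $t_i=(\mathcal D_i+dx_i)/\sqrt2$, with

$$\mathcal D_i=\partial_i-a^I_i\,\partial/\partial u^I,\qquad [\mathcal D_i,\mathcal D_j]=-\mathcal F^I_{ij}\,\partial/\partial u^I .$$

The $\mathcal D_i$ are thus not tangent to any ten-dimensional foliation. Since $\partial/\partial u^I\in C_-$, we have $c_{ijl}=0$.

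For an explicit mode, take $k=1$ with only $\mathcal F_{12}$ non-zero. The frame vector $t_{\bar9}=(\partial_9-dx_9)/\sqrt2$ has $c_{\bar9AB}=f_{\bar9}=0$. Set $\rho=0$, and let the only gravitino component be $\psi_{\bar9}=w$, with $\partial_9w=0$. The linearised equations are

$${\not D}\rho+D_{\bar a}\psi^{\bar a}=0,\qquad {\not D}\psi_{\bar a}=D_{\bar a}\rho .$$

By (5.1.3) they reduce to $\gamma^i\mathcal D_iw=0$. For $w\propto e^{ipu}$ this is the Dirac equation in a constant magnetic field $p\,\mathcal F_{12}$. Its Landau levels have energies

$$p_0^2=\vec q^{\;2}+2\ell\,|p\,\mathcal F_{12}|,\qquad \ell=0,1,2,\dots, \tag{5.3.2}$$

where $\vec q$ is the momentum along $x^3,\dots,x^8$.

These modes are not pure gauge, because the gauge-invariant curl $\partial_0\psi_{\bar9}-\partial_9\psi_{\bar0}$ is non-zero for $p_0\neq0$. For $\ell\ge1$ the energy depends on $p$, so wave packets travel along the extra coordinate $u$.

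### 5.4 Thirty-Two Supercharges

The propagation above relies on the non-integrability of the $U^I$. For the other two theories this is impossible.

**Theorem 4.** *Let $s=32$. Assume only that the $n^I$ are independent, mutually orthogonal null vector superfields, and that $T_{\alpha\beta}{}^a=(\Gamma^a)_{\alpha\beta}$. Then locally the $U^I=n^I\cdot E$ are linear combinations of $k$ gradients.*

The form $dU^I=Dn^I\cdot E+n^I\cdot T$ has no $\psi\psi$ part, by (2.1.2). For each $I$ we may therefore write, modulo the $U^J$,

$$dU=E^i\,y_i(\psi)+V_J\,y^J(\psi)+\tfrac12E^bE^c\,y_{bc}.$$

Here $y_i$ and $y^J$ are linear in $\psi$, and $b,c$ run over the $E^i$ and $V_J$ directions.

The $\psi^3$ terms of $d\,dU=0$ give

$$\tfrac12(\psi_0\sigma^i\psi_0)\,y_i(\psi)+(\chi_J\psi_0)\,y^J(\psi)=0 . \tag{5.4.1}$$

By (B.2), $y_i=y^J=0$. The $\psi\psi E$ terms then give $(\bar\psi\Gamma^b\psi)\,y_{bc}=0$. The quadrics $\psi_0\sigma^i\psi_0$ and $\chi_J\psi_0$ are linearly independent, so $y_{bc}=0$. Frobenius' theorem completes the proof.

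## 6. Concluding Remarks

The algebra (1.1) has a local realisation in every dimension $D\ge12$, with the ordinary Lorentz group, a complete superspace and $\kappa$-symmetric branes. Neither the modified generators nor the second null vector of [5] is needed. The null-rotation connection $\lambda_I^i$ and the gravitino components $\chi_I$ absorb the dependence of the geometry on $\varphi^I$.

The results also show how far these theories go beyond their seeds. When the null vectors are parallel gradients, the dynamics is exactly that of a family of ten- or eleven-dimensional supergravities. With thirty-two supercharges, integrability of the null covectors is already forced by the dimension-zero torsion. With sixteen it is not, and the action (5.1.4) describes propagation in the extra directions.

There is no conflict with [1], since the vacua break the $D$-dimensional Lorentz symmetry and have several times. The kinetic terms in (5.1.4) are indefinite, and we make no claim of unitarity. We have not constructed a Green-Schwarz string on the non-integrable backgrounds of section 5.

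## Appendix A: Spinor Relationships in $D=D_0+2k$

Let ${\not e}_i$ act on $\hat S_0=S_0\oplus S_0^*$ by $\sigma_i$ and $\tilde\sigma_i$. Build a Clifford module $\hat S$ by applying the creation operators ${\not n}^I$ to $\hat S_0$, with ${\not m}_I\hat S_0=0$. Grade it so that $S_0$ is even and each gamma matrix is odd. Then $S$ is the even part, which gives (2.1.1).

Write $\mathsf N={\not n}^1\cdots{\not n}^k$, and expand a general element as $y=y_0+\dots+\mathsf Ny_{\rm top}$. On $\hat S_0$ define a pairing whose only non-zero values are

$$(\psi_0,\chi)=\chi\psi_0,\qquad (\chi,\psi_0)=(-1)^k\chi\psi_0 .$$

For $x\in\hat S_0$ put $\bar xy=(x,y_{\rm top})$. This vanishes for $y\in{\not m}_I\hat S$, and it obeys $\overline{{\not e}_ix}\,y=\bar x\,{\not e}_iy$. It therefore extends uniquely to all $x\in\hat S$ so that every gamma matrix is self-adjoint. The extension is Lorentz invariant and satisfies

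$$\bar x\,\mathsf N\,y=(x_0,y_0). \tag{A.1}$$

For any vector $w$ we have $w\cdot\Gamma=\frac12\left(\mathsf N{\not w}+(-1)^k{\not w}\,\mathsf N\right)$. This equals $\mathsf N{\not e}_i$ for $w=e_i$, and zero for $w=n^I$. Using (A.1) and $({\not m}_I\psi)_0=2\chi_I$, we find for commuting spinors

$$e_i\cdot\bar\psi\Gamma\psi'=\psi_0\sigma_i\psi_0',\qquad m_I\cdot\bar\psi\Gamma\psi'=\chi_I'\psi_0+\chi_I\psi_0' . \tag{A.2}$$

Both expressions are symmetric in $\psi,\psi'$, and (2.1.2) follows.

## Appendix B: Two Algebraic Lemmas

Both statements are linear with real coefficients, so they also hold for Grassmann-valued unknowns.

**(B.1)** *If $M^T\sigma^i+\sigma^iM=0$ for all $i$, then $M=0$ for the $N=1$ and 11D seeds, and $M\propto i\tau_2$ for IIB.*

The hypothesis implies $M\tilde\sigma^j=-\tilde\sigma^jM^T$. Hence $M$ commutes with every $\tilde\sigma^j\sigma^i$. By Schur's lemma, $M$ is a number, or for IIB a $2\times2$ matrix acting on the doublet. The hypothesis then makes it antisymmetric.

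**(B.2)** *For $s=32$, eq. (5.4.1) implies $y_i=y^J=0$.*

We sort the cubic polynomial by its dependence on $\psi''$ and $\chi$.

1. The $\psi''$ parts of $y_i$ and $y^J$ vanish, because the quadrics are independent.

2. The terms quadratic in $\chi$ give $\sum_J\chi_{J\alpha}\,y^J(\chi)=0$ for each $\alpha$. Setting $\chi_{K\alpha}=0$ for $K\ne J$ shows that $y^J(\chi)$ depends only on components with spinor index $\alpha$. This holds for every $\alpha$, so $y^J(\chi)=0$.

3. In the terms linear in $\chi$, the coefficient of $\chi_{J\alpha}$ gives $\psi_0^\alpha\,y^J(\psi_0)=-\frac12w_i\,\psi_0\sigma^i\psi_0$, where $w_i$ is the coefficient of $\chi_{J\alpha}$ in $y_i$. The left side has rank at most 2. The right side has rank at least $s/2$ unless $w=0$. So both sides vanish.

4. What remains is $\sigma^i_{(\alpha\beta}\,y_{\gamma)i}=0$. Contracting with $\tilde\sigma_j^{\alpha\beta}$, and then applying $\tilde\sigma^j$, gives

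$$(s+4)\,y_j=2\sigma_j\tilde\sigma^iy_i,\qquad (s+4-2D_0)\,\tilde\sigma^iy_i=0 .$$

For $s=32$ and $D_0=10$ or $11$, these force $y_j=0$. The factor $s+4-2D_0$ vanishes for $(D_0,s)=(10,16)$, which is the case realised in section 5.
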